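\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Fr}{\mathcal F(M)}
\newcommand{\Kill}{\mathrm{Kill}(M,g)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Periodic geodesics without Lie groups]{Periodic geodesics of compact
Lorentzian manifolds with a Killing vector field: a proof without Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Flores, Javaloyes and Piccione on
periodic geodesics of compact Lorentzian manifolds with a somewhere timelike
Killing vector field. A closing lemma, obtained from one application of the
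inverse function theorem, takes the place of the Lie theory of the isometry
group. The argument gives two simple periodic geodesics with no additional
hypothesis, and uncountably many where the original statement gives infinitely
many.
\end{abstract}

\maketitle

\section{Introduction}

Compactness forces a Riemannian manifold to have a periodic geodesic. It does
not do so in Lorentzian signature, as Allout, Belkacem and Zeghib have shown
\cite{ABZ}, and existence theorems therefore require some extra structure.
Tipler \cite{Tip} and Galloway \cite{Gal} obtained periodic timelike geodesics
from causal and homotopical assumptions, and S\'anchez \cite{San} found one in
every compact static spacetime. For surfaces, Suhr \cite{Suh} proved the sharp
lower bound of two closed geodesics. A recent account of the subject is in
\cite{AC}.

Flores, Javaloyes and Piccione \cite{FJP} showed that a Killing vector field
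which is timelike at a single point is enough. Our purpose is to give a simpler
proof of their result. Call a periodic geodesic \emph{simple} if it is
nonconstant and has no self-intersections, and call two geodesics
\emph{distinct} if their images are different.

\begin{teon}
Let $K$ be a Killing vector field on a compact Lorentzian manifold $(M,g)$ of
dimension $n\ge2$, and suppose that $K$ is timelike at some point. Then $(M,g)$
has two distinct simple periodic geodesics, at least one of which is timelike.
If $K$ has at most one nonconstant periodic integral curve, then $(M,g)$ has
uncountably many distinct simple periodic geodesics.
\end{teon}

This contains the main theorem of \cite{FJP}. There the multiplicity statements
assume that $\max g(K,K)\ne0$ or that $K$ has no zeros; one of these always
holds, by Lemma~\ref{lem:geo}(b) below.

The proof in \cite{FJP} approximates $K$ by Killing fields $X$ with periodic
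flow, and takes the integral curves of $X$ through the extrema of $g(X,X)$. The
depth lies in the approximation, which rests on three theorems:
\begin{itemize}
\item[(i)] the isometry group is a Lie group, and its orbit maps in the frame
bundle are closed embeddings \cite{Kob};
\item[(ii)] a closed subgroup of a Lie group is a Lie subgroup;
\item[(iii)] a compact connected abelian Lie group is a torus, so that
generators of circles are dense in its Lie algebra.
\end{itemize}
The later treatment in \cite[Lemma~2.1]{ABZ} also goes through this torus.

We keep the plan of approximating $K$, but we use none of (i)--(iii), and we
never form the closure of the flow. Instead we write the approximating field
down. At suitable large times $t$ the flow of $K$ brings a frame back almost to
its initial position. We show that the time-$t$ map is then exactly the time-one
map of a small Killing field $Y$ commuting with $K$, so that
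\[X=K-Y/t\]
has periodic flow (Proposition~\ref{prop:closing}). A single such $X$ gives all
the assertions of the Theorem.

Several ingredients are borrowed. The compact set of frames in
Proposition~\ref{prop:closing} is essentially that of
\cite[Proposition~2.6]{FJP}; see also \cite[\S2]{Zeg}. The recurrence argument
is Birkhoff's \cite{Bir}. Normalizing a transverse error to reach a
contradiction is the device of von Neumann and \'E.~Cartan in the proof of (ii),
and vector fields are obtained as limits of difference quotients of
transformations in \cite{BM}. Here these two devices are applied once, directly
to the flow of $K$. Finally, moving a geodesic by a commuting Killing field is
an idea used in \cite[Section~4]{FJP} for metrics of higher index.

Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:final} adds
two remarks and an application to stationary manifolds.

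\section{Proof of the Theorem}\label{sec:proof}

\subsection{Preliminaries on isometries and Killing vector fields}
Throughout, $(M,g)$ is a smooth compact Lorentzian manifold without boundary,
connected as in \cite{FJP}, of dimension $n\ge2$. We write $e^{tX}$ for the flow
of a vector field $X$, and reserve $\exp$ for the exponential map of $g$.

A \emph{frame} at $p$ is a basis of $T_pM$, viewed as an isomorphism
$u:\R^n\to T_pM$. Frames form a manifold $\Fr$, on which a diffeomorphism $\Phi$
acts by $\Phi u=\dd\Phi\circ u$. Set
\[\widehat X(u)=\tfrac{\dd}{\dd t}\big\vert_{t=0}\,e^{tX}u\in T_u\Fr.\]
In coordinates $\widehat X(u)=\big(X(p),DX(p)\,u\big)$, which is linear in $X$.

We use the following basic facts \cite[Chapters~3 and~5]{ON}. Every point has a
\emph{convex} neighborhood, that is, an open set which is a normal neighborhood
of each of its points. Isometries commute with $\exp$, and so an isometry is
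determined by the image of one frame. In particular, a Killing field with
$\widehat X(u)=0$ is zero, since its flow fixes $u$. Thus the space $\Kill$ of
Killing fields is finite dimensional.

Let $a_k,b_k$ be points of a manifold $N$, and let $\varepsilon_k>0$. We write
$(a_k-b_k)/\varepsilon_k\to w\in T_aN$ to mean that $a_k\to a$, $b_k\to a$, and
the quotients converge to $w$ in a chart around $a$. For any map $h$ that is
smooth near $a$, the mean value theorem then gives
\begin{equation}\label{eq:chain}
\big(h(a_k)-h(b_k)\big)/\varepsilon_k\longrightarrow\dd h_a(w).
\end{equation}
In particular the choice of chart does not matter.

\begin{lem}\label{lem:quot}
Let $\Phi_k,\Psi_k$ be isometries preserving a vector field $K$, and let $u$ be
a frame with $(\Phi_ku-\Psi_ku)/\varepsilon_k\to w\in T_u\Fr$. Then
$w=\widehat Z(u)$ for some Killing field $Z$ commuting with $K$.
\end{lem}

\begin{proof}
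Let $U$ be any normal neighborhood of the base point $p$ of $u$. For $a\in\Fr$
and $x\in U$ put
\[F_a(x)=\exp\big(a\,u^{-1}\exp_p^{-1}(x)\big).\]
Then $F_u=\id_U$, and $F_{\Phi u}=\Phi\vert_U$ for every isometry $\Phi$. Since
the domain of $\exp$ is open, $F$ is defined and smooth near $\{u\}\times U$.
Let $Z(x)$ be the derivative of $a\mapsto F_a(x)$ at $u$ in the direction $w$.
This is a smooth vector field on $U$.

Let $v$ be a frame at $x\in U$ and let $\tau$ be a covariant tensor field on
$M$. As $F_u=\id_U$, the derivatives of $a\mapsto F_av$ and
$a\mapsto(F_a^*\tau)_x$ at $u$ in the direction $w$ are $\widehat Z(v)$ and the
Lie derivative $(\mathcal L_Z\tau)_x$. So \eqref{eq:chain} yields
\begin{equation}\label{eq:limits}
\frac{\Phi_kv-\Psi_kv}{\varepsilon_k}\longrightarrow\widehat Z(v),\qquad
\frac{(\Phi_k^*\tau)_x-(\Psi_k^*\tau)_x}{\varepsilon_k}
\longrightarrow(\mathcal L_Z\tau)_x.
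\end{equation}
The second quotient is zero for $\tau=g$ and for $\tau=g(K,\cdot)$. Hence $Z$ is
Killing and $[Z,K]=0$ on $U$.

The first limit says that every frame over $U$ satisfies the hypothesis made on
$u$. The set of points carrying such a frame therefore contains every convex
open set that it meets, and by connectedness it is all of $M$. So the
construction can be made around every point. By the first limit again, the local
fields agree on overlaps, and the resulting global field has $\widehat Z(u)=w$.
\end{proof}

\subsection{Geodesic integral curves}
Both parts of the next lemma are known: see
\cite[Chapter~VI, Proposition~5.7]{KN} for (a), and compare
\cite[Lemma~3.2]{BEM} for (b).

\begin{lem}\label{lem:geo}
Let $X\not\equiv0$ be a Killing field and let $f=g(X,X)$.
\begin{itemize}
\item[(a)] The function $f$ is invariant under the flow of $X$, and the integral
curve through a critical point of $f$ is a geodesic.
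\item[(b)] The field $X$ does not vanish at any maximum point of $f$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The flow preserves $g$ and $X$, hence $f$ and its critical set. On this set
$\nabla_XX=0$, because $\dd f(\xi)=2g(\nabla_\xi X,X)=-2g(\nabla_XX,\xi)$.

(b) Suppose that $X_q=0$. Then $A=(\nabla X)_q$ is nonzero, for otherwise
$\widehat X$ would vanish at the frames over $q$. Being skew-symmetric, $A$ has
rank at least $2$. Its image therefore meets a spacelike hyperplane in a nonzero
vector $A\xi$. Along a curve leaving $q$ with velocity $\xi$ we have
$f=t^2g(A\xi,A\xi)+O(t^3)$, which exceeds $f(q)=0$ for small $t\ne0$.
\end{proof}

\subsection{A closing lemma}
Call a vector field $X$ \emph{periodic} if $e^{tX}=\id$ for some $t>0$.

\begin{prop}\label{prop:closing}
A somewhere timelike Killing field $K$ is the limit in $\Kill$ of a sequence of
periodic Killing fields that commute with $K$.
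\end{prop}

\begin{proof}
Let $c<0$ be a value of $g(K,K)$. Consider the frames $(K_q,e_2,\dots,e_n)$ such
that $g(K_q,K_q)=c$ and $e_2,\dots,e_n$ is an orthonormal basis of $K_q^\perp$.
Since $g$ is positive definite on $K_q^\perp$, they form a compact set, and
$e^K$ maps this set into itself. By Zorn's lemma it has a minimal nonempty
compact subset $C$ with $e^KC\subset C$. Fix $u\in C$. The subsequential limits
of $(e^{jK}u)_{j\ge1}$ form another such subset, contained in $C$ and hence
equal to $C$. Thus
\[e^{t_kK}u\to u\quad\text{for some positive integers }t_k\to\infty.\]

Use a chart to identify a neighborhood of $u$ in $\Fr$ with an open subset of
$\R^m$. Let $\mathcal Z$ be the space of Killing fields commuting with $K$, and
let $V$ be a linear complement of $\{\widehat Y(u):Y\in\mathcal Z\}$ in $\R^m$.
The map
\[\mathcal Z\times V\ni(Y,v)\longmapsto e^Yu+v\in\R^m\]
is defined and smooth near $(0,0)$. Its differential there is the isomorphism
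$(Y,v)\mapsto\widehat Y(u)+v$. By the inverse function theorem, for large $k$,
\[e^{t_kK}u=e^{Y_k}u+v_k,\qquad\text{where }(Y_k,v_k)\to(0,0)
\text{ in }\mathcal Z\times V.\]

Suppose that $v_k\ne0$ for infinitely many $k$. Along a subsequence,
$v_k/|v_k|$ tends to a unit vector $w\in V$. Lemma~\ref{lem:quot}, with
$\Phi_k=e^{t_kK}$, $\Psi_k=e^{Y_k}$ and $\varepsilon_k=|v_k|$, gives
$w=\widehat Z(u)$ with $Z\in\mathcal Z$. This contradicts the choice of $V$.

So for large $k$ the isometries $e^{t_kK}$ and $e^{Y_k}$ agree on $u$, and hence
are equal. The fields $X_k=K-Y_k/t_k\in\mathcal Z$ tend to $K$, and since
$[K,Y_k]=0$ they satisfy $e^{t_kX_k}=e^{t_kK}e^{-Y_k}=\id$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the Theorem]
The field $K$ is timelike at the minimum points of $g(K,K)$, and it is nonzero
at the maximum points by Lemma~\ref{lem:geo}(b). Take $X_k\to K$ as in
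Proposition~\ref{prop:closing}. Then $g(X_k,X_k)\to g(K,K)$ uniformly, so global
extremum points of $g(X_k,X_k)$ can accumulate only at those of $g(K,K)$. We may
therefore fix $X=X_k$ such that $f=g(X,X)$ has negative minimum and $K\ne0$ at
all global extremum points of $f$.

Let $\gamma_1$ and $\gamma_2$ be the integral curves of $X$ starting at a
minimum point and at a maximum point of $f$. By Lemma~\ref{lem:geo} they are
nonconstant geodesics, and $\gamma_1$ is timelike. As integral curves of a
periodic field, they are periodic and simple. If $f$ is nonconstant, they lie in
different level sets and so are distinct. If $f$ is constant, every point is a
maximum point, and since $n\ge2$ we can start $\gamma_2$ off the circle
$\gamma_1(\R)$. This proves the first assertion.

If $K$ is tangent to $\gamma_i$ at $\gamma_i(0)$, then $K=\lambda X$ at that
point, with $\lambda\ne0$. The flow of $X$ preserves $K-\lambda X$, so the same
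equality holds all along $\gamma_i$. Then $t\mapsto\gamma_i(\lambda t)$ is a
nonconstant periodic integral curve of $K$.

Assume now that $K$ has at most one such curve. Then for one of the two
geodesics, call it $\gamma$, the vector $K_{\gamma(0)}$ is not tangent to the
embedded circle $\gamma(\R)$. Hence there is $\delta>0$ such that
$e^{sK}(\gamma(0))\notin\gamma(\R)$ for $0<s<\delta$. The curves
$e^{sK}\circ\gamma$, $0\le s<\delta$, are simple periodic geodesics. They are
pairwise distinct, since equal images for $s'<s$ would give
$e^{(s-s')K}(\gamma(0))\in\gamma(\R)$.
\end{proof}

\section{Further remarks and an application}\label{sec:final}

\begin{rem}
A reader who grants theorem (i) of the Introduction can omit
Lemma~\ref{lem:quot} and the two middle paragraphs of the proof of
Proposition~\ref{prop:closing}. Indeed, $e^{t_kK}u\to u$ then gives
$e^{t_kK}\to\id$ in the Lie group of isometries, so $e^{t_kK}=e^{Y_k}$ with
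$Y_k\to0$. For large $k$ and $|s|\le1$ the field $(e^{sK})_*Y_k$ is another
small logarithm of $e^{t_kK}$. It thus equals $Y_k$, and so $[K,Y_k]=0$.
Theorems (ii) and (iii) are not needed in this version either.
\end{rem}

\begin{rem}
In Proposition~\ref{prop:closing} the signature and the causal character of $K$
serve only to produce a recurrent frame. The conclusion therefore holds, on any
compact connected semi-Riemannian manifold, for every Killing field whose flow
has a recurrent frame.
\end{rem}

When $K$ is timelike everywhere, the same tools give infinitely many periodic
geodesics under a weaker assumption than that of the Theorem.

\begin{prop}
Suppose that $(M,g)$ has an everywhere timelike Killing field $K$ and that
$\dim\Kill\ge2$, as is the case whenever $K$ is not periodic. Then $(M,g)$ has
infinitely many distinct simple periodic timelike geodesics.
\end{prop}

\begin{proof}
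If $K$ is not periodic, a periodic Killing field near $K$ is not a multiple of
$K$, so $\dim\Kill\ge2$ by Proposition~\ref{prop:closing}.

Let $\mathcal C$ be the set of Killing fields $X$ with $g(X,X)<0$ and $g(X,K)<0$
everywhere. It is open, contains $K$ and omits $-K$. Since
$\Kill\setminus\{0\}$ is connected, there is a nonzero
$L\in\overline{\mathcal C}\setminus\mathcal C$. We have $\max g(L,L)=0$, because
an everywhere timelike field in $\overline{\mathcal C}$ belongs to $\mathcal C$.

By Proposition~\ref{prop:closing}, periodic fields are dense in $\mathcal C$.
Choose periodic $X_k\in\mathcal C$ with $X_k\to L$, and maximum points $q_k$ of
$g(X_k,X_k)$. By Lemma~\ref{lem:geo}(a), each vector $X_k(q_k)$ is tangent to a
simple periodic timelike geodesic. Along a subsequence, $q_k$ tends to a maximum
point $q$ of $g(L,L)$ and $X_k(q_k)\to L_q$. By Lemma~\ref{lem:geo}(b), $L_q$ is
a nonzero lightlike vector. But the vectors tangent to finitely many timelike
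embedded circles form a closed subset of $TM$ that contains no such vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} S.~Allout, A.~Belkacem, A.~Zeghib,
\emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.

\bibitem{AC} S.~Allout, S.~Chaib,
\emph{Closed geodesics on compact semi-Riemannian manifolds}, arXiv:2610.23552.

\bibitem{BEM} J.~K.~Beem, P.~E.~Ehrlich, S.~Markvorsen,
\emph{Timelike isometries and Killing fields},
Geom. Dedicata \textbf{26} (1988), 247--258.

\bibitem{Bir} G.~D.~Birkhoff, \emph{Dynamical Systems},
Amer. Math. Soc. Colloq. Publ. \textbf{9}, 1927.

\bibitem{BM} S.~Bochner, D.~Montgomery,
\emph{Locally compact groups of differentiable transformations},
Ann. of Math. (2) \textbf{47} (1946), 639--653.

\bibitem{FJP} J.~L.~Flores, M.~A.~Javaloyes, P.~Piccione,
\emph{Periodic geodesics and geometry of compact Lorentzian manifolds with a
Killing vector field}, Math. Z. \textbf{267} (2011), 221--233; arXiv:0812.1163.

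\bibitem{Gal} G.~J.~Galloway, \emph{Closed timelike geodesics},
Trans. Amer. Math. Soc. \textbf{285} (1984), 379--388.

\bibitem{Kob} S.~Kobayashi,
\emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{KN} S.~Kobayashi, K.~Nomizu,
\emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{ON} B.~O'Neill,
\emph{Semi-Riemannian Geometry with Applications to Relativity},
Academic Press, 1983.

\bibitem{San} M.~S\'anchez,
\emph{On causality and closed geodesics of compact Lorentzian manifolds and
static spacetimes}, Differential Geom. Appl. \textbf{24} (2006), 21--32.

\bibitem{Suh} S.~Suhr, \emph{Closed geodesics in Lorentzian surfaces},
Trans. Amer. Math. Soc. \textbf{365} (2013), 1469--1486.

\bibitem{Tip} F.~J.~Tipler,
\emph{Existence of closed timelike geodesics in Lorentz spaces},
Proc. Amer. Math. Soc. \textbf{76} (1979), 145--147.

\bibitem{Zeg} A.~Zeghib, \emph{Sur les espaces-temps homog\`enes},
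arXiv:math/9810202.

\end{thebibliography}

\end{document}
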